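# The Birkhoff decomposition for twin masures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bardy-Panse, Hébert and Rousseau, which goes back to Muthiah, that preordered pairs in the twin masure of a split Kac–Moody group lie in a common twin apartment. This gives the Birkhoff decomposition of the positive semigroup of a Kac–Moody loop group. The result holds for the minimal group, for every generalized Cartan matrix and every ground field. We deduce that, over a finite field, every intersection of a Kac–Moody affine Schubert cell with an opposite cell is finite and is counted by a universal polynomial.

## 1. Introduction

### 1.1. Setting

Fix a Kac–Moody root datum with finite index set $S$, cocharacter lattice $Y$, linearly independent simple roots $\alpha_i$ and linearly independent simple coroots $\alpha_i^\vee$. We do not assume symmetrizability. Put $\mathbb A=Y\otimes\mathbb R$. Let $\Phi$ be the set of real roots, $W^v$ the Weyl group, $D=\{\alpha_i\ge0\text{ for all }i\}$ the dominant cone and $\mathcal T=W^vD$ the Tits cone. The group $W=W^v\ltimes Y$ acts affinely on $\mathbb A$. Put
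$$W^+=\{w\in W: w(0)\in\mathcal T\}.$$
We call $w$ *spherical* if $w(0)$ lies in the interior $\mathring{\mathcal T}$.

Let $k$ be any field and $\mathcal O=k[\varpi,\varpi^{-1}]$. Let $\mathcal K$ be $k(\varpi)$ or $k((\varpi))$. Let $\mathfrak G$ be Tits' minimal Kac–Moody group, with torus $\mathfrak T$ and root homomorphisms $x_\alpha$, and put $G=\mathfrak G(\mathcal K)$.

Let $\mathcal I_\oplus$ be the masure of $G$ for the valuation $\omega_\oplus$ at $\varpi=0$. Let $\mathcal I_\ominus$ be the masure of $\mathfrak G(k(\varpi))$ for the valuation $\omega_\ominus$ at $\varpi=\infty$. Each carries the Tits preorder: $x\le x'$ if some group element moves both points into the standard apartment with difference in $\mathcal T$. The groups
$$\Gamma=\langle \mathfrak T(\mathcal O),\,x_\alpha(\mathcal O):\alpha\in\Phi\rangle\ \supset\ K_\infty=\langle \mathfrak T(k),\,x_\alpha(k[\varpi^{-1}]):\alpha\in\Phi\rangle$$
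act on both masures.

We identify the standard apartment of $\mathcal I_\oplus$ with $\mathbb A$. For $o\in\mathbb A$, the *opposite point* $o^*$ is the point with coordinates $-o$ in the standard apartment $\mathbb A_\ominus$ of $\mathcal I_\ominus$. A *twin apartment* is a $\Gamma$-translate of $(\mathbb A,\mathbb A_\ominus)$. A positive, respectively negative, *local chamber* is a translate under the group of the germ at a point $z$ of $z+D$, respectively $z-D$.

Let $C_0$ be the germ at $0$ of $D$ or of $-D$; we allow both choices. Let $G_0$ and $I$ be the fixators of $0$ and $C_0$ in $G$. Let $I_\infty$ be the fixator of $C_\infty=C_0^*$ in $\Gamma$. By [BKP, BGR],
$$G^+:=\{g\in G:g0\ge0\}=\bigsqcup_{w\in W^+}IwI .$$

Negating the simple roots and coroots changes neither the groups nor the masures. It exchanges $\mathcal T$ with $-\mathcal T$ and reverses the signs of chambers. So our statements cover both signs of the preorder, and the conventions of both [BHR] and [Mu2, HP2].

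### 1.2. What was known

Hébert [He1] proved that two apartments of a masure intersect as they do in a building. The other building axiom, the existence of a common apartment, fails for masures in general. For the twin masure it has been an open problem to find large classes of pairs for which it holds.

When $\mathfrak G$ is reductive, $(\mathcal I_\oplus,\mathcal I_\ominus)$ is a twin building. This is the Birkhoff decomposition $G=\bigsqcup I_\infty wI$, a form of Grothendieck's classification of bundles on $\mathbb P^1$; see also [So]. The Kazhdan–Lusztig $R$-polynomials then count the sets $(IwI\cap I_\infty vI)/I$. For Kac–Moody groups the following was known.

* Muthiah [Mu2] proposed to define double affine $R$-polynomials by the same count. He obtained a combinatorial formula in untwisted affine ADE type. Its geometric meaning was conditional on a Birkhoff decomposition of $G^+$, which he left open.
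* Bardy-Panse, Hébert and Rousseau [BHR, §4.4] conjectured that $C_\infty$ and any local chamber at $x$ lie in a twin apartment whenever $x\ge0$ or $x\le0$. Their "enhanced conjecture" replaces $0^*$ by an arbitrary point of $\mathcal I_\ominus$. They showed that the conclusion fails for affine $\mathrm{SL}_2$ without an order hypothesis.
* Patnaik [Pa] proved an analogue of the conjecture, and a finiteness statement, for a completion of the group in affine type.
* Hébert and Philippe [HP2] defined $R$-polynomials in all types for spherical $w$. They proved that these count a certain subset of $(IwI\cap I_\infty vI)/I$. That this subset is everything remained conjectural.

### 1.3. Results

Call $(x,y)\in\mathcal I_\oplus\times\mathcal I_\ominus$ *reduced* if it equals $(z,o^*)$ with $z,o\in\mathbb A$ and $z-o\in D$. Call it *positive* if it is $\Gamma$-conjugate to a reduced pair.

**Theorem A.** *Let $(x,y)$ be a positive pair.*

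1. *If $x\le x'$ and $y\le y'$, then $(x',y')$ is positive.*
2. *Any local chamber at $x$ and any local chamber at $y$ lie in a common twin apartment.*

Every pair $(o,o^*)$ is positive. So Theorem A, applied for both signs of the preorder, proves the conjecture and the enhanced conjecture of [BHR].

**Corollary B (Birkhoff decomposition).** *We have*
$$G^+\subset\bigsqcup_{w\in W^+}I_\infty wI
\qquad\text{and}\qquad
G^+\subset\bigsqcup_{\lambda\in Y\cap D}K_\infty\varpi^{-\lambda}G_0 .$$
*The first statement also holds with $I_\infty\cap K_\infty$ in place of $I_\infty$.*

**Theorem C.** *For all $v,w\in W^+$ there is a polynomial $R_{v,w}\in\mathbb Z[q]$ such that, for every finite field $k$,*
$$\bigl|(IwI\cap I_\infty vI)/I\bigr|=R_{v,w}(|k|).$$

For spherical $w$ this proves the point count conjectured in [Mu2, HP2], and Proposition 5.1 gives an explicit formula. Theorem C also covers non-spherical $w$, for which [HP2] defines no polynomial.

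We do not construct Kazhdan–Lusztig $P$-polynomials. Section 6 shows that, in every infinite type, the $R_{v,w}$ fail the inversion formula needed for the classical construction.

### 1.4. Method

An increasing segment can always be folded into the dominant cone for a short time. The difficulty is that the folds could accumulate. Their product would then exist at best in a completion of the group.

We rule this out with heights on an integrable module, an idea from reduction theory (see [Ha], and [Pa] for loop groups). Heights show that the folded path has a limit. A convexity argument shows that only a finite parabolic subgroup of $W^v$ is needed near the limit. This confines the problem to a submodule of finite rank, where one vector has maximal height throughout a final interval. On that interval the folded path is the image of the segment under an ordinary retraction from infinity, which has finitely many folds.

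## 2. Preliminaries

Put $Q^\vee_+=\sum_i\mathbb R_{\ge0}\alpha_i^\vee$. We use the following standard facts [Kac, Ch. 3].

* A vector $\xi$ lies in $\mathcal T$ exactly when $\alpha(\xi)<0$ for only finitely many $\alpha\in\Phi^+$. It lies in $\mathring{\mathcal T}$ exactly when $\alpha(\xi)\le0$ for only finitely many $\alpha\in\Phi^+$.
* If $\lambda\in D$ and $w\in W^v$, then $\lambda-w\lambda\in Q^\vee_+$.

Let $U^\pm=\langle x_\alpha(\mathcal K):\alpha\in\Phi^\pm\rangle$. For $w\in W^v$ let $\dot w\in\mathfrak G(k)$ be a standard lift, and let $N$ be generated by these lifts and $\mathfrak T(\mathcal K)$. The group $N$ acts on $\mathbb A$ through $W$. A torus element $t$ translates by the vector $\nu$ defined by $\chi(\nu)=-\omega_\oplus(\chi(t))$.

An *affine root* is a function $a=\alpha+n$ with $\alpha\in\Phi$ and $n\in\mathbb Z$. Its zero set is a *wall*, and $\{a\ge0\}$ is a *half-apartment*. Write $\vec a=\alpha$, write $r_a\in W$ for the reflection, and put
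$$U_a=x_\alpha(k\varpi^n)\subset\Gamma .$$
The group $U_a$ fixes $z\in\mathbb A$ if $a(z)\ge0$, and it fixes $o^*$ if $a(o)\le0$. A nontrivial element of $U_a$ lies in $U_{-a}\,n\,U_{-a}$ for some $n\in N$ inducing $r_a$.

Every affine root has a sign on every local chamber of $\mathbb A$, namely its sign on the interior. The group $W$ acts freely on these chambers. We write $\vec w$ for the linear part of $w\in W$.

An *increasing segment of shape* $\lambda\in D$ is a map $\tau(t)=g(z_0+t\lambda)$, with $g\in G$ and $z_0\in\mathbb A$. Any points $x\le x'$ are joined by one.

We use four known facts, stated for $\mathcal I_\oplus$. They hold for $\mathcal I_\ominus$ by symmetry. See [He2] for a general account.

**(F1)** For $g\in G$, the set $\mathbb A\cap g^{-1}\mathbb A$ is a finite intersection of half-apartments, and $g$ agrees on it with an element of $W$. This is the main theorem of [He1], applied to the masure of $G$. In particular, if $g$ fixes a local chamber of $\mathbb A$, its fixed set in $\mathbb A$ is a finite intersection of half-apartments.

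**(F2)** There is a $U^+$-invariant retraction $\rho:\mathcal I_\oplus\to\mathbb A$. It maps an increasing segment of shape $\lambda$ to a continuous path with finitely many affine pieces, whose derivatives lie in $W^v\lambda$ [GR, §§4, 6; Ro2, §5].

**(F3)** The local chambers of a given sign at $z\in\mathbb A$ form a building of type $W^v$. A panel of $\mathbb A$ at $z$ that lies in no wall belongs to exactly two chambers. If it lies in $\{a=0\}$, then $U_a$ acts simply transitively on the chambers containing it, other than the chamber of $\mathbb A$ on which $a$ is positive [GR, §4; Ro1, §5; Ro2, §5].

**(F4)** If $\Omega\subset\mathbb A$ is a point or a local chamber, its fixator is $G_\Omega=U^-_\Omega U^+_\Omega N_\Omega$. Here $N_\Omega=N\cap G_\Omega$ and $U_\Omega^\pm\subset U^\pm\cap G_\Omega$ [Ro2, §§4–5]. For a point $z$, the group $U_z^\pm$ is defined as follows. Let $\mathcal U_{\mathbb Z}$ be Tits' integral enveloping algebra. Then $U_z^\pm$ consists of the elements of $U^\pm$ that are, in the completion of $\mathcal U^\pm_{\mathbb Z}\otimes\mathcal K$, convergent products of twisted exponentials $\sum_n f^ne^{[n]}$. In each factor, $e^{[n]}\in\mathcal U_{\mathbb Z}$ has weight $n\alpha$ for a real or imaginary root $\alpha$ of sign $\pm$, and $\omega_\oplus(f)+\alpha(z)\ge0$.

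**Lemma 2.1.** *Let $z\in\mathbb A$.*

*(a) Let $\Psi$ be a set of affine roots vanishing at $z$ that contains one of $\pm a$ for every wall $\{a=0\}$ through $z$. Then $\langle U_a:a\in\Psi\rangle$ can move any local chamber at $z$ into $\mathbb A$.*

*(b) Let $\tau$ be an increasing segment with $\tau(0)=z$, and let $\xi$ be the initial derivative of $\rho\circ\tau$. There is*
$$u\in\langle U_a:\ a(z)=0,\ \vec a\in\Phi^+,\ \vec a(\xi)<0\rangle$$
*such that $u\tau(t)=z+t\xi$ for small $t\ge0$.*

*Proof.* (a) Join a chamber of $\mathbb A$ to the given chamber by a gallery. If the second chamber is not in $\mathbb A$, then by (F3) an element of some $U_a$, $a\in\Psi$, moves it into $\mathbb A$. Apply this element to the rest of the gallery and use induction on the length.

(b) Let $B$ be the germ of $z+D$. Among the positive local chambers containing the germ of $\tau$, choose $E$ closest to $B$. Take a minimal gallery from $B$ to $E$, and move it into $\mathbb A$ as in (a), using the roots with $\vec a\in\Phi^+$.

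The type of the gallery is reduced. So each wall is crossed away from $B$, and the element applied at each step fixes all the preceding chambers. We obtain $u\in U^+$ such that $uE$ is the germ of $z+wD$, and only roots with $\vec a\in\Phi^+\cap w\Phi^-$ have been used.

Near $t=0$ we have $u\tau=\rho\circ\tau$. By the choice of $E$, the element $w$ has minimal length subject to $\xi\in wD$. Hence $\Phi^+\cap w\Phi^-=\{\alpha\in\Phi^+:\alpha(\xi)<0\}$. ∎

Call a totally ordered family of local chambers of $\mathbb A$ *monotone* if there is $\beta\in W^v$ with the following property: an affine root $a$ with $\vec a\in\beta\Phi^+$ that is positive on one member is positive on all later members.

**Lemma 2.2.** *Consider a monotone family, and let $g,g'\in G$.*

*(a) If $g$ and $g'$ agree on two members, they agree on all members in between.*

*(b) If $gE=g'E$ for a member $E$, some element of $G$ agrees with $g$ up to $E$ and with $g'$ from $E$ on.*

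*Proof.* Every affine root changes sign at most once along the family, so (a) follows from (F1).

For (b), conjugate (F4) by $\dot\beta$ to write $g^{-1}g'=u_-u_+n$. Here $u_\pm\in\dot\beta U^\pm\dot\beta^{-1}$ fix $E$, and $n$ fixes $\mathbb A$. The element $u_+$ is a finite product of root elements, so it fixes a translate of $\beta D$. Its fixed set is therefore an intersection of half-apartments $\{a\ge0\}$ with $\vec a\in\beta\Phi^+$. So $u_+$ fixes all members after $E$. Likewise $u_-$ fixes all members before $E$. Take $gu_-=g'(u_+n)^{-1}$. ∎

## 3. Heights

Let $\Lambda\in\operatorname{Hom}(Y,\mathbb Z)$ be dominant. Let $V_{\mathbb Z}=\mathcal U_{\mathbb Z}e_\Lambda$ be the usual lattice in the irreducible module with highest weight vector $e_\Lambda$, and put $V_R=V_{\mathbb Z}\otimes R$. The group $G$ acts on $V_{\mathcal K}$, with root elements acting by divided-power exponentials [Ro2, §§2–3]. The group $\Gamma$ preserves $V_{\mathcal O}$.

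Write $v=\sum v_\mu$ for the weight decomposition of a vector. Let $\omega_\oplus(v_\mu)$ be the least valuation of a coordinate of $v_\mu$ in a $\mathbb Z$-basis. For $z\in\mathbb A$ and $v\ne0$, put
$$h_z(v)=\min_\mu\bigl(\omega_\oplus(v_\mu)+\mu(z)\bigr).$$

**Lemma 3.1.** *The formula $h_{gz}(gv)=h_z(v)$ defines $h_x$ for all $x\in\mathcal I_\oplus$. Moreover, $h_x(e_\Lambda)=\Lambda(\rho(x))$.*

*Proof.* The identity $h_{nz}(nv)=h_z(v)$ is immediate for torus elements and for the $\dot w$. So it holds for all $n\in N$. By (F1), it remains to show that $G_z$ preserves $h_z$.

By (F4), an element $u\in U_z^\pm$ has an expansion $\sum_\nu u_\nu$ in which $u_\nu$ has weight $\nu$ and coefficients of valuation at least $-\nu(z)$. It acts on $V_{\mathcal K}$ through this expansion; for $U_z^-$, compute in the product of the weight spaces. Hence $h_z(uv)\ge h_z(v)$. By (F4), this inequality holds for every element of the group $G_z$, so it is an equality.

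The last assertion holds because $U^+$ fixes $e_\Lambda$ and $\mathcal I_\oplus=U^+\mathbb A$. ∎

Define $h_y$ for $y\in\mathcal I_\ominus$ in the same way. Thus $h_{o^*}(v)=\min_\mu(\omega_\ominus(v_\mu)-\mu(o))$. For $0\ne v\in V_{\mathcal O}$ put
$$h_{x,y}(v)=h_x(v)+h_y(v).$$
Then $h_{\gamma x,\gamma y}(\gamma v)=h_{x,y}(v)$ for $\gamma\in\Gamma$.

**Lemma 3.2.** *Suppose $(x,y)$ is conjugate to the reduced pair $(z,o^*)$. Then $\delta(x,y):=z-o$ depends only on $(x,y)$, and*
$$\Lambda(\delta(x,y))=\max_{0\ne v\in V_{\mathcal O}}h_{x,y}(v).\tag{3.1}$$
*If $\gamma(x,y)$ is reduced, the maximum is attained at $\gamma^{-1}e_\Lambda$. For every positive pair of the form $(x,o^*)$,*
$$\delta(x,o^*)-(\rho(x)-o)\in Q_+^\vee .\tag{3.2}$$

*Proof.* A nonzero Laurent polynomial $f$ satisfies $\omega_\oplus(f)+\omega_\ominus(f)\le0$. So if $(z,o^*)$ is reduced and $v_\mu\ne0$, then
$$h_{z,o^*}(v)\le\omega_\oplus(v_\mu)+\omega_\ominus(v_\mu)+\mu(z-o)\le\Lambda(z-o).$$
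Equality holds for $v=e_\Lambda$. This proves (3.1) and the statement after it. The dominant weights span the dual of $\mathbb A$, so $\delta$ is well defined.

Finally, $\Lambda(\rho(x)-o)=h_{x,o^*}(e_\Lambda)\le\Lambda(\delta(x,o^*))$ for every dominant $\Lambda$. This is equivalent to (3.2). ∎

The next lemma recovers the uniqueness of the retraction constructed in [BHR].

**Lemma 3.3.** *If $\gamma\in I_\infty$ and both $z$ and $\gamma z$ lie in $\mathbb A$, then $\gamma z=z$.*

*Proof.* Put $v=\gamma e_\Lambda$. For all $o$ in a nonempty open set, $\gamma$ fixes $o^*$, and therefore
$$\min_\mu\bigl(\omega_\ominus(v_\mu)-\mu(o)\bigr)=-\Lambda(o).$$
The affine functions on the left have distinct linear parts. So $v_\Lambda\ne0$ and $\omega_\ominus(v_\Lambda)=0$. It follows that $\omega_\oplus(v_\Lambda)\le0$, and
$$\Lambda(z)=h_{\gamma z}(v)\le\Lambda(\gamma z).$$
The same argument for $\gamma^{-1}$ gives equality. This holds for every dominant $\Lambda$. ∎

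So there is a well-defined $I_\infty$-invariant retraction $\rho_\infty:I_\infty\mathbb A\to\mathbb A$. The issue is the size of its domain.

## 4. Proof of Theorem A and Corollary B

Fix $y\in\mathcal I_\ominus$ and an increasing segment $\tau:[0,1]\to\mathcal I_\oplus$ of shape $\lambda$. We say that $\gamma\in\Gamma$ *reduces* a set of times if $\gamma(\tau(t),y)$ is reduced for every $t$ in that set. For $H\subset\Gamma$, an interval is *$H$-good* if it is a finite union of closed intervals, each reduced by an element of $H$.

**Proposition 4.1.** *If $(\tau(0),y)$ is positive, then $[0,1]$ is $\Gamma$-good.*

For $z\in D$ put $J(z)=\{i:\alpha_i(z)=0\}$. For $J\subset S$ let $W_J\subset W^v$ be the standard parabolic subgroup. Put $\Gamma^+=\Gamma\cap U^+$. We use the following observation twice.

$(*)$ If $(z,o^*)$ is reduced, $a(z)=0$ and $\vec a\in\Phi^+$, then $a(o)=-\vec a(z-o)\le0$. Hence the element $u$ of Lemma 2.1(b) lies in $\Gamma^+$ and fixes $o^*$.

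**Lemma 4.2.** *Suppose $\gamma$ reduces the time $t<1$, and put $J=J(\delta(\tau(t),y))$. There are $u\in\Gamma^+$, $w\in W_J$ and $\kappa>0$ such that $\dot wu\gamma$ reduces $[t,t+\kappa]$.*

*Proof.* Write $\gamma(\tau(t),y)=(z,o^*)$. By Lemma 2.1(b) and $(*)$, some $u\in\Gamma^+$ satisfies
$$u\gamma(\tau(t+s),y)=(z+s\xi,o^*)$$
for small $s\ge0$, where $\xi\in W^v\lambda$. Only finitely many positive roots are negative on $\xi$. So there is $w\in W_J$ with $\alpha_j(w\xi)\ge0$ for all $j\in J$. Then $w(z-o+s\xi)=z-o+s\,w\xi$ lies in $D$ for small $s\ge0$. ∎

**Lemma 4.3.** *Suppose $\gamma$ reduces the time $s$, with $\gamma y=o^*$. Suppose that $\sigma(t):=\rho(\gamma\tau(t))$ lies in $o+D$ for all $t\in[s,s']$. Then $[s,s']$ is $\Gamma^+\gamma$-good.*

*Proof.* Let $\Theta$ consist of $s$, $s'$, the break points of $\sigma$, and the times $t\in[s,s')$ at which some $\alpha\in\Phi^+$ satisfies
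$$\alpha(\sigma(t))\in\mathbb Z\quad\text{and}\quad\alpha(\sigma'_+(t))<0 .$$
By (F2), $\sigma$ has finitely many affine pieces. On each piece, only finitely many positive roots decrease, and each of them takes integer values at finitely many times. So $\Theta$ is finite.

Let $t_0<t_1$ be consecutive elements of $\Theta$. Suppose inductively that some $u\in\Gamma^+$ fixes $o^*$ and satisfies $u\gamma\tau(t_0)=\sigma(t_0)$. By Lemma 2.1(b) and $(*)$, we can modify $u$, keeping these properties, so that $u\gamma\tau(t)\in\mathbb A$ also for $t$ slightly larger than $t_0$.

By (F1), the times with $u\gamma\tau(t)\in\mathbb A$ form a closed interval. Let $t'>t_0$ be its right end. If $t'<t_1$, then $t'\notin\Theta$, so the group in Lemma 2.1(b) at time $t'$ is trivial. Then $u\gamma\tau$ stays in $\mathbb A$ beyond $t'$, a contradiction. Hence $u\gamma\tau=\sigma$ on $[t_0,t_1]$, and $u\gamma$ reduces this interval. ∎

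*Proof of Proposition 4.1.* Let $T$ be the supremum of the $t$ for which $[0,t]$ is $\Gamma$-good. Lemma 4.2 gives $T>0$. It suffices to prove that $[0,T]$ is $\Gamma$-good, since Lemma 4.2 then forces $T=1$.

Fix $\Lambda$ with $\Lambda(\alpha_i^\vee)>0$ for all $i$. For $t<T$ put $\pi(t)=\delta(\tau(t),y)\in D$.

**Step 1: $\pi$ has a limit at $T$.** On compact subintervals of $[0,T)$, the path $\pi$ is continuous and piecewise affine. By (F1), its derivatives lie in $W^v\lambda\subset\lambda-Q_+^\vee$. Thus
$$\pi(t)=\pi(0)+t\lambda-\sum_ic_i(t)\alpha_i^\vee\tag{4.1}$$
with nondecreasing functions $c_i\ge0$.

By (3.1), $\Lambda(\pi(t))\ge h_{\tau(t),y}(e_\Lambda)$. The right side is a minimum of finitely many affine functions of $t$, so it is bounded on $[0,1]$. Hence the $c_i$ are bounded, and $\pi(t)$ tends to a point $z_\infty\in D$.

**Step 2: the components of infinite type are inactive.** Write $J(z_\infty)=J_0\sqcup J_1$, where $J_0$ is the union of the connected components of finite type. Then $W_{J(z_\infty)}=W_{J_0}\times W_{J_1}$, and $W_{J_0}$ is finite. We claim that
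$$W_{J_1}\text{ fixes }\pi(t)\text{ for every }t<T.\tag{4.2}$$

By [Kac, Theorem 4.3], applied to each component of $J_1$, there is $\theta=\sum_{j\in J_1}n_j\alpha_j$ with all $n_j>0$ and $\theta(\alpha_i^\vee)\le0$ for $i\in J_1$. The same inequality is automatic for $i\notin J_1$. By (4.1), $\theta\circ\pi$ is nondecreasing. It is also nonnegative, and it tends to $\theta(z_\infty)=0$. So it vanishes identically. Since $\pi(t)\in D$, this proves (4.2).

**Step 3: a submodule of finite rank.** Choose $s<T$ such that $J(\pi(t))\subset J(z_\infty)$ for $s\le t<T$. After translating $(\tau,y)$ by $\Gamma$, we may assume that $(\tau(s),y)$ is reduced. Write $y=o^*$ and $\tau(t)=g(z_0+t\lambda)$.

Let $V'\subset V_{\mathcal O}$ be the sum of the weight spaces with weights in $\Lambda-\sum_{j\in J_0}\mathbb N\alpha_j$. This set of weights of $V$ is stable under the finite group $W_{J_0}$. Applying the longest element of $W_{J_0}$ shows that it is bounded below, hence finite. So $V'$ has finite rank. Its stabilizer $H$ in $\Gamma$ contains $\Gamma^+$ and all $\dot w$ with $w\in W_{J_0}$.

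Suppose $\gamma\in H$ reduces a time $t\in[s,T)$. In Lemma 4.2, take $t+\kappa<T$ and write $w=w_1w_0$ with $w_i\in W_{J_i}$. By (4.2), the factor $w_1$ can be omitted. Therefore:

$(**)$ If an element of $H$ reduces a time $t\in[s,T)$, then an element of $H$ reduces $[t,t+\kappa]$ for some $\kappa>0$.

Let $T'$ be the supremum of the $t\in[s,T]$ for which $[s,t]$ is $H$-good. By $(**)$, $T'>s$. We will show that $[s,T']$ is $H$-good. Then $(**)$ gives $T'=T$, which finishes the proof.

**Step 4: one vector is eventually maximal.** For $0\ne v\in V'$ put $f_v(t)=h_{\tau(t),y}(v)$. Every $t\in[s,T')$ is reduced by some $\gamma\in H$, and $\gamma^{-1}e_\Lambda\in V'$. So Lemma 3.2 gives
$$\Lambda(\pi(t))=\max_{0\ne v\in V'}f_v(t)\qquad(s\le t<T').\tag{4.3}$$

Only finitely many weights $\mu$ occur in vectors of $g^{-1}V'$, and only finitely many weights $\mu'$ occur in $V'$. Each $f_v$ is a minimum of finitely many of the affine functions
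$$t\longmapsto n+\mu(z_0+t\lambda)-\mu'(o),\qquad n\in\mathbb Z .$$
These functions form finitely many classes modulo integer constants. So there are only finitely many times in $[0,1]$ at which two distinct ones agree. Choose $s'\in[s,T')$ such that $[s',T')$ contains none of these times. On $[s',T')$, each $f_v$ is then a single one of these functions, and the relative order of the $f_v$ is constant.

Let $\gamma\in H$ reduce $s'$, and write $\gamma y=o_1^*$. The vector $\gamma^{-1}e_\Lambda$ attains the maximum in (4.3) at $s'$, hence throughout $[s',T')$. By Lemma 3.1, this says
$$\Lambda\bigl(\rho(\gamma\tau(t))-o_1\bigr)=\Lambda(\pi(t))\qquad(s'\le t<T').$$
By (3.2), $\pi(t)-(\rho(\gamma\tau(t))-o_1)$ lies in $Q_+^\vee$. Since $\Lambda$ is positive on $Q_+^\vee\setminus\{0\}$, we get
$$\rho(\gamma\tau(t))-o_1=\pi(t)\in D\qquad(s'\le t<T').$$
By continuity, the left side also lies in $D$ at $t=T'$. Lemma 4.3 shows that $[s',T']$ is $\Gamma^+\gamma$-good. As $\Gamma^+\gamma\subset H$, the interval $[s,T']$ is $H$-good. ∎

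*Proof of Theorem A.* Proposition 4.1 shows that $(x',y)$ is positive. A pair is reduced exactly when both points lie in the standard apartments and the sum of their coordinates lies in $D$. This condition is symmetric in $\oplus$ and $\ominus$. Exchanging their roles shows that $(x',y')$ is positive. This proves (1).

For (2), we may assume $(x,y)=(z,o^*)$. Let $X$ and $X'$ be local chambers at these points. Apply Lemma 2.1(a) with
$$\Psi=\{a:a(z)=0,\ a(o)\le0\}.$$
This moves $X$ into $\mathbb A$ while fixing $o^*$. So assume $X\subset\mathbb A$. Now apply Lemma 2.1(a) in $\mathcal I_\ominus$, with the groups $U_a$ such that $a(o)=0$ and $a$ is positive on $X$. This moves $X'$ into $\mathbb A_\ominus$ while fixing $X$. ∎

*Proof of Corollary B.* Take $y=0^*$ and $\tau(0)=0$. The proofs above then use only the elements $\dot w$ and the groups $U_a$ with $a(0)\le0$. These lie in $K_\infty$ and fix $0^*$. So the proofs apply with $K_\infty$ in place of $\Gamma$. In particular, every $x\ge0$ lies in $K_\infty D$.

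Let $g\in G^+$. Then $g0\in K_\infty\lambda$ for some $\lambda\in D$. By (F1), $\lambda\in Y$, and by Lemma 3.2 distinct points of $D$ have distinct $K_\infty$-orbits. Since $\lambda=\varpi^{-\lambda}\cdot0$, this gives the second decomposition.

The proof of Theorem A(2) gives $\gamma\in K_\infty$ such that $\gamma gC_0\subset\mathbb A$ has vertex $\lambda$ and $\gamma C_\infty\subset\mathbb A_\ominus$. After multiplying $\gamma$ on the left by some $\dot w$, we have $\gamma C_\infty=C_\infty$. Then $\gamma\in I_\infty\cap K_\infty$. By (F1), $\gamma gC_0=vC_0$ for some $v\in W$, and $v(0)\in W^v\lambda\subset\mathcal T$. Disjointness follows from Lemma 3.3. ∎

The same argument shows that every local chamber with vertex $\ge0$ lies in an apartment $\gamma\mathbb A$ with $\gamma\in I_\infty$. So $\rho_\infty$ is defined on all these chambers.

## 5. Counting points

From now on $|k|=q$ is finite. We assume that $W^v$ is infinite, the finite case being classical. We follow the path method of [GR, Mu2, BHR, HP2]. Ordering the walls along a perturbed segment, in the spirit of [Dy, LP], leads to a formula of the same shape as Deodhar's [De].

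### 5.1. The formula

For an affine root, write $a>0$ if $a$ is positive on $C_0$, and $a<0$ otherwise. Thus $U_a\subset I_\infty$ when $a<0$. Put
$$\operatorname{Inv}(w)=\{a>0:\ w^{-1}a<0\}.$$
For $w\in W^+$ and $a\in\operatorname{Inv}(w)$, write $w\to r_aw$. The point $r_aw(0)$ lies between $w(0)$ and $r_{\vec a}w(0)$. So $r_aw\in W^+$, and $r_aw$ is spherical if $w$ is.

Write $v\le w$ if a possibly empty chain of arrows leads from $w$ to $v$. This is the Bruhat order of [BKP]. It is a partial order [Mu1], and **its intervals are finite** [HP1, Corollary 1.2]. These results hold for either sign of $C_0$: the two posets are isomorphic through inversion followed by conjugation by $-1$.

Write $(X,X')\sim(E,E')$ if two pairs of local chambers are $G$-conjugate. For $u,v,w\in W^+$ put
$$\mathcal N(u,w;v)=\#\{X:\ (uC_0,X)\sim(C_0,wC_0),\ \rho_\infty X=vC_0\}.$$
The cardinality in Theorem C is $\mathcal N(1,w;v)$.

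Let $w$ be spherical, and put $\lambda=w(0)$. Order the field $\mathbb R(\epsilon)$ so that $\epsilon$ is a positive infinitesimal. Choose $p,p'$ in the interior of the cone $\pm D$ that defines $C_0$. Consider the following segment over $\mathbb R(\epsilon)$:
$$\sigma(s)=(1-s)\,\epsilon p+s\,w(\epsilon p'),\qquad0\le s\le1 .$$
The affine roots that pass from positive to negative along $\sigma$ are exactly those in $\operatorname{Inv}(w)$. Each $a\in\operatorname{Inv}(w)$ vanishes at one time $s_a$.

For $a\ne b$, the equality $s_a=s_b$ implies $a(p)b(wp')=b(p)a(wp')$. This is a nontrivial polynomial condition on $(p,p')$, and there are countably many such conditions. So we can choose $p,p'$ such that the $s_a$ are distinct. Define $a\prec b$ by $s_a<s_b$.

Let $u\in W^+$, and let $F=\{a_1\prec\dots\prec a_m\}$ be a finite subset of $\operatorname{Inv}(w)$. Put $r_F=r_{a_1}\cdots r_{a_m}$. The *state* before $a\in\operatorname{Inv}(w)$ is
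$$x_a=u\prod_{a_i\prec a}r_{a_i},$$
with factors in increasing order. Give $a$ the following weight.

| | $a\notin F$ | $a\in F$ |
|---|---|---|
| $x_aa>0$ | $1$ | $q-1$ |
| $x_aa<0$ | $q$ | $0$ |

Let $\operatorname{wt}(u,F)$ be the product of the weights of all $a\in\operatorname{Inv}(w)$. We will see that all but finitely many factors equal $1$.

**Proposition 5.1.** *For $u,v\in W^+$ and spherical $w$,*
$$\mathcal N(u,w;v)=\sum_{F:\ ur_Fw=v}\operatorname{wt}(u,F).\tag{5.1}$$
*The sum has finitely many nonzero terms. It vanishes unless $v\le uw$, and it is a power of $q$ when $v=uw$.*

The assertions after (5.1) are immediate. If $\operatorname{wt}(u,F)\ne0$, then $x_{a_i}a_i\in\operatorname{Inv}(x_{a_i}w)$ for each $i$. This gives a chain
$$uw\to ur_{a_1}w\to\dots\to ur_Fw=v.\tag{5.2}$$
The chain determines $F$ and lies in a finite interval. If $v=uw$, then $F$ is empty.

### 5.2. The count at one point

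We have $\sigma(s)=s\lambda+\epsilon\bigl((1-s)p+s\vec wp'\bigr)$, and $\lambda\in\mathring{\mathcal T}$ lies on only finitely many vectorial walls. So, for real $t$, the vector $\sigma(t\pm\kappa)-t\lambda$ lies in one fixed open vectorial chamber of sign $\pm$ for all small real $\kappa>0$. Let $E_t^\pm$ be the local chamber at $t\lambda$ with this direction. This defines $E_t^+$ for $0\le t<1$ and $E_t^-$ for $0<t\le1$. Put
$$E_0^-=C_0,\qquad E_1^+=wC_0 .$$

Order the $E_t^\pm$ by time, with $E_t^-$ before $E_t^+$. This family is monotone: take $\beta$ such that $\sigma(1)-\sigma(0)\in\beta D$.

Let $\operatorname{Inv}_t$ be the set of $a\in\operatorname{Inv}(w)$ for which $s_a$ is infinitesimally close to $t$. These are the affine roots that are positive on $E_t^-$ and negative on $E_t^+$. For $x,x'\in W$ with $x(t\lambda)=x'(t\lambda)$, put
$$m_t(x,x')=\#\{X':\ (xE_t^-,X')\sim(E_t^-,E_t^+),\ \rho_\infty X'=x'E_t^+\}.$$

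**Lemma 5.2.** *Suppose that $z=x(t\lambda)$ lies in $\mathcal T$, and that it lies in $\mathring{\mathcal T}$ if $t>0$. Then*
$$m_t(x,x')=\sum_{F\subset\operatorname{Inv}_t:\ xr_F=x'}\operatorname{wt}_t(x,F).$$
*Here $F$ is finite, and $\operatorname{wt}_t$ is the product of the weights over $\operatorname{Inv}_t$, with initial state $x$.*

*Proof.* Write $E=E_t^-$ and $E'=E_t^+$.

**Case 1: $E$ and $E'$ have the same sign.** Then $t\in\{0,1\}$, so $t\lambda\in Y$. The segment $\sigma$ traces a minimal gallery from $E$ to $E'$, which crosses the walls of $\operatorname{Inv}_t$ in the order $\prec$. As in the proof of Lemma 2.1(b), any gallery of this type starting at $xE$ can be moved into $\mathbb A$ while fixing $xE$. So these galleries correspond bijectively to the chambers $X'$ with $(xE,X')\sim(E,E')$.

Consider the step belonging to $a$. Use $I_\infty$ to move the current chamber into $\mathbb A$. The root $c=x_aa$ is positive on it. By (F3), there are $q$ choices for the next chamber.

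* If $c<0$, the group $U_c\subset I_\infty$ permutes these choices transitively. They all retract across the wall, and the state is unchanged.
* If $c>0$, one choice lies in $\mathbb A$ and leaves the state unchanged. The other $q-1$ choices lie in the $U_{-c}$-orbit of the current chamber. They change the state to $x_ar_a$.

These are the weights in the table.

**Case 2: $E$ is negative and $E'$ is positive.** For a positive local chamber $B\subset\mathbb A$ at $z$, let $\rho_B$ be the retraction of the positive building at $z$ onto $\mathbb A$ centred at $B$. Define $m_B(x,x')$ like $m_t(x,x')$, with $\rho_B$ in place of $\rho_\infty$. Define $\Sigma_B(x,x')$ like the sum in the lemma, using the second row of the table when $x_aa$ is positive on $B$ and the first row otherwise. For a given state, only finitely many $a\in\operatorname{Inv}_t$ fall in the second row, since finitely many walls separate two positive chambers at one point.

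In the present case, either $z\in\mathring{\mathcal T}$, or $t=0$ and $-p\in D$. So $z-\epsilon p$ lies in a positive vectorial chamber. Let $B_\infty$ be the local chamber at $z$ with this direction. An affine root $c$ vanishing at $z$ satisfies $c<0$ exactly when it is positive on $B_\infty$. By Lemma 2.1(a), $\rho_\infty=\rho_{B_\infty}$ on the positive chambers at $z$.

It therefore suffices to prove $m_B=\Sigma_B$ for every $B$. We fix $x'$ and use induction on the distance from $B$ to $x'E'$.

Suppose $B=x'E'$. By (F1), $m_B(x,x')$ is $1$ if $x=x'$ and $0$ otherwise. The same is true of $\Sigma_B$. Indeed, the empty set has weight $1$ when $x=x'$. If $a$ is the last element of a nonempty $F$, then $x_aa=-x'a$ is positive on $B$, so $F$ has weight $0$.

Otherwise, let $B_1\subset\mathbb A$ be adjacent to $B$ and closer to $x'E'$. If their common panel lies in no wall, then $m_B=m_{B_1}$ and $\Sigma_B=\Sigma_{B_1}$. If it lies in a wall, let $c$ be the affine root that is positive on $B$ and negative on $B_1$. Then $c$ is negative on $x'E'$.

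The chambers $X'$ with $\rho_BX'=x'E'$ are, uniquely, the chambers $gX''$ with $g\in U_c$ and $\rho_{B_1}X''=x'E'$. If $c$ is positive on $xE$, then $U_c$ fixes $xE$. If not, then $g^{-1}xE\in U_{-c}\,r_cxE$ for $g\ne1$, and $U_{-c}$ fixes $B_1$. Hence
$$m_B(x,x')=\begin{cases}q\,m_{B_1}(x,x')&\text{if $c$ is positive on $xE$,}\\[2pt] m_{B_1}(x,x')+(q-1)\,m_{B_1}(r_cx,x')&\text{otherwise.}\end{cases}\tag{5.3}$$

It remains to prove (5.3) for $\Sigma$. Keep the final state $x'$ fixed, so that $F$ determines the initial state $x=x'r_F^{-1}$. Let
$$Z(F)=\{a\in\operatorname{Inv}_t:\ x_aa=\pm c\}=\{b_1\prec\dots\prec b_n\}.$$
Adding $b_i$ to $F$, or removing it, multiplies the states $x_a$ with $a\preceq b_i$ on the left by $r_c$. This does not change $Z(F)$. Since $r_cB=B_1$ is adjacent to $B$, it does not change the weight of any $a\notin Z(F)$ either, and that weight is the same for $B$ and $B_1$. These operations partition the sets $F$ into classes of size $2^n$. We check (5.3) on each class.

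Fold $\sigma$ near time $t$ by applying the current state at each moment. The resulting path is continuous, and it meets $\{c=0\}$ exactly at the times $s_{b_i}$. Let $\eta_0,\dots,\eta_n$ be the successive signs of $c$ along it. Then $\eta_0$ is the sign of $c$ on $xE$, and $\eta_n=-$. Moreover, $x_{b_i}b_i=\eta_{i-1}c$, and $b_i\in F$ exactly when $\eta_{i-1}=\eta_i$. So the class is parametrized by all sign sequences ending in $-$.

Index rows and columns by $(+,-)$. The weight of $b_i$ is the $(\eta_{i-1},\eta_i)$ entry of $M$ for $B$, and of $M_1$ for $B_1$, where
$$M=\begin{pmatrix}0&q\\1&q-1\end{pmatrix},\qquad M_1=\begin{pmatrix}q-1&1\\q&0\end{pmatrix}.$$
Put $P=\begin{pmatrix}q&0\\q-1&1\end{pmatrix}$ and $e=\begin{pmatrix}0\\1\end{pmatrix}$. For our class, (5.3) says that $M^ne=PM_1^ne$. This follows from $MP=PM_1$ and $Pe=e$. ∎

### 5.3. Proof of Proposition 5.1

A *lift* is a family $(gE_t^\pm)$ with $g\in G$ and $gC_0=uC_0$. By Lemma 2.2(a), lifts correspond bijectively to their last chambers. These are the $X$ with $(uC_0,X)\sim(C_0,wC_0)$.

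The vertices of a lift satisfy $g(t\lambda)\ge u(0)\ge0$. By Section 4, $\rho_\infty$ is defined on all its chambers. Write
$$\rho_\infty(gE_t^\pm)=x_t^\pm E_t^\pm,\qquad x_t^\pm\in W .$$
Suppose $t<1$, and let $\gamma\in I_\infty$ move $gE_t^+$ into $\mathbb A$. By (F1), $\gamma g$ agrees with $x_t^+$ on a finite intersection of half-apartments containing $E_t^+$. This set contains $E_s^\pm$ for all $s$ slightly larger than $t$. The same argument applies to the left of $t$.

By compactness, $(x_t^\pm)$ is a *state function*. By this we mean a family that starts at $x_0^-=u$, is constant except for finitely many jumps from $x_t^-$ to $x_t^+$, and satisfies $x_t^-(t\lambda)=x_t^+(t\lambda)$.

Fix any state function. The path $z_t=x_t^\pm(t\lambda)$ starts in $\mathcal T$ and has derivatives in $W^v\lambda\subset\mathring{\mathcal T}$. So $z_t\in\mathring{\mathcal T}$ for $t>0$, and Lemma 5.2 applies at every time.

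Consider an interval $(t',t'')$ on which the state is a constant $x$. For $t$ in it, Lemma 5.2 and the chain (5.2) give
$$m_t(x,x)=q^{\#\{a\in\operatorname{Inv}_t:\ xa<0\}}.$$
For a root $a$ counted here, the linear part $\alpha$ of $xa$ satisfies $\alpha(z_t)\ge0\ge\alpha(\vec x\lambda)$. The second inequality allows only finitely many positive roots. The first allows only finitely many negative roots, uniformly in $t$, because $z_{t'}\in\mathcal T$ and $z_{t''}\in\mathring{\mathcal T}$. Each linear part occurs for only finitely many $a\in\operatorname{Inv}(w)$.

Hence $m_t(x_t^-,x_t^+)=1$ for all but finitely many $t$. The same argument, with the finiteness at each single time noted in Lemma 5.2, shows that almost all factors of $\operatorname{wt}(u,F)$ equal $1$.

We claim that the number of lifts with the given state function is
$$\prod_tm_t(x_t^-,x_t^+).\tag{5.4}$$
Choose $0=t_0<\dots<t_r=1$ containing all jumps and all times whose factor differs from $1$. By Lemma 2.2(b), a lift can be built by successive extensions. By $I_\infty$-invariance, there are $m_{t_i}(x_{t_i}^-,x_{t_i}^+)$ ways to extend from $E_{t_i}^-$ to $E_{t_i}^+$. It remains to show that there is exactly one extension from $E_{t_i}^+$ to $E_{t_{i+1}}^-$ with the prescribed constant state $x$.

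The given chamber is $\gamma xE_{t_i}^+$ for some $\gamma\in I_\infty$. So $g=\gamma n$ gives one extension, where $n\in N$ induces $x$. Suppose $g'$ gives a different one. The fixed set of $g^{-1}g'$ is a finite intersection of half-apartments. So there is $t\in(t_i,t_{i+1})$ such that $g$ and $g'$ agree on $E_t^-$ but not on $E_t^+$. Then $m_t(x,x)\ge2$, a contradiction. This proves (5.4).

Sum (5.4) over the state functions with $x_1^+w=v$, and expand each factor by Lemma 5.2. The result is (5.1). ∎

### 5.4. Proof of Theorem C

Proposition 5.1 settles the spherical case. Let $w\in W^+$ be arbitrary, and put $\lambda=w(0)$. Take $p$ in the interior of the cone defining $C_0$. Choose $\beta\in W^v$ such that $\beta D$ contains $\lambda+\epsilon\vec wp$ if $C_0$ is positive, or $\lambda-\epsilon p$ if $C_0$ is negative.

Choose $\nu\in Y$ in the interior of $\beta D$, and let $w'$ be the translation by $\vec w^{-1}\nu$. Then $ww'C_0=\nu+wC_0$, and both $w'$ and $ww'$ are spherical.

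The family $C_0,\ wC_0,\ ww'C_0$ is monotone. This is clear for the second step. For the first, let $\vec a\in\beta\Phi^+$, with $a$ positive on $C_0$. Then $a(\lambda)>0$ unless $a(0)=\vec a(\lambda)=0$. In this remaining case, the choice of $\beta$ gives $\vec a(\vec wp)>0$ if $C_0$ is positive, so $a$ is positive on $wC_0$. If $C_0$ is negative, it gives $\vec a(p)<0$, which contradicts $a>0$.

By Lemma 2.2, we therefore have, in $\mathbb N\cup\{\infty\}$,
$$\mathcal N(1,ww';vw')=\sum_{u\in W^+}\mathcal N(1,w;u)\,\mathcal N(u,w';vw').\tag{5.5}$$
By Proposition 5.1, the left side and the last factor are polynomials in $q$. Also $\mathcal N(v,w';vw')$ is a power of $q$. So $\mathcal N(1,w;v)$ is finite, and it vanishes unless $vw'\le ww'$.

Consequently the sum in (5.5) can be restricted to the $u$ with $vw'\le uw'\le ww'$. This set is finite and does not depend on $q$. Solve (5.5) for the term $u=v$, and use induction on the size of the interval $[vw',ww']$. We find that $\mathcal N(1,w;v)$ is the value at $q$ of an element of $\mathbb Z[q,q^{-1}]$ that does not depend on $k$. This Laurent polynomial takes integer values at all prime powers, so it is a polynomial. ∎

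## 6. The inversion formula fails in every infinite type

Muthiah [Mu2] expected the $R$-polynomials to be the matrix of an involution. According to [DLM], a failure of involutivity was observed in Philippe's thesis [Ph], which I have not consulted. I claim no priority for the phenomenon. Formula (5.1) gives a short proof that it occurs in every infinite type.

**Proposition 6.1.** *If $W^v$ is infinite, there are spherical $v<w$ such that, for every function $\ell:W^+\to\mathbb Z$,*
$$\sum_{v\le u\le w}q^{\ell(u)}R_{v,u}(q^{-1})\,R_{u,w}(q)\ne0 .$$

*Proof.* Let $y'<y$ be spherical. By (5.1), $R_{y',y}$ is congruent modulo $(q-1)^2$ to $q-1$ if $y\to y'$, and to $0$ otherwise. Suppose $v<w$ differ by a product of two reflections. Then $R_{v,w}\equiv e(q-1)^2$ modulo $(q-1)^3$ for an integer $e$. So the sum is congruent to $(2e-e')(q-1)^2$, where $e'$ is the number of chains $w\to u\to v$. We construct an example with $e'=1$.

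The group $W^v$ has infinitely many reflections, so two distinct ones are congruent modulo $3$ in $\mathrm{GL}(Y)$. By Minkowski's lemma, their product has infinite order. The real roots in the plane spanned by their roots form a root subsystem [MP, §5.7]. Its basis has two elements $\alpha,\beta\in\Phi^+$, since no basis element is a positive combination of two others. Its Weyl group is therefore infinite dihedral.

Its roots are the $\pm\gamma_j$, $j\in\mathbb Z$, where
$$\gamma_0=-\beta,\qquad\gamma_1=\alpha,\qquad\gamma_{j+1}=-r_{\gamma_j}\gamma_{j-1}.$$
Its chambers are $K_j=\{\gamma_i<0\text{ for }i\le j,\ \gamma_i>0\text{ for }i>j\}$, and $r_{\gamma_i}K_j=K_{2i-1-j}$. Evaluating $\gamma_j+\gamma_{2-j}=\gamma_j(\alpha^\vee)\alpha$ on $K_i$ for $i\ll0$ shows that $\gamma_j(\alpha^\vee)>0$. So the affine roots
$$c_j=\gamma_j+\gamma_j(\alpha^\vee)$$
all satisfy $c_j>0$. They all vanish at $-\alpha^\vee$.

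Let $w_0$ be the translation by some $\lambda\in Y$ such that $\lambda$ and $\lambda+\alpha^\vee$ lie in the interior of $D$. Label the elements of $\langle r_{c_j}:j\in\mathbb Z\rangle w_0$ as $w_j$, with $w_j(0)+\alpha^\vee\in K_j$. Then $c_i\in\operatorname{Inv}(w_j)$ exactly when $i\le j$. So arrows labelled by the $c_i$ strictly decrease the index. The only two-step chain from $w_0$ to $w_{-2}$ with such labels is $w_0\to w_{-1}\to w_{-2}$.

No other labels can occur. Indeed, $w_{-2}w_0^{-1}=r_{c_{-1}}r_{c_0}$. On affine functions, $r_{c_{-1}}r_{c_0}-1$ has image $\operatorname{span}(c_{-1},c_0)$, because the two coroots are linearly independent. If $r_cr_{c'}=r_{c_{-1}}r_{c_0}$, this image is contained in $\operatorname{span}(c,c')$. The two spans are then equal, so $c$ and $c'$ are among the $\pm c_j$. Hence $e'=1$ for $w=w_0$ and $v=w_{-2}$. ∎

## References

[BGR] N. Bardy-Panse, S. Gaussent, G. Rousseau, *Iwahori–Hecke algebras for Kac–Moody groups over local fields*, Pacific J. Math. 285 (2016), 1–61.

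[BHR] N. Bardy-Panse, A. Hébert, G. Rousseau, *Twin masures associated with Kac–Moody groups over Laurent polynomials*, arXiv:2210.07603.

[BKP] A. Braverman, D. Kazhdan, M. Patnaik, *Iwahori–Hecke algebras for p-adic loop groups*, Invent. Math. 204 (2016), 347–442.

[DLM] D. Davis, I. Losev, C. Morton-Ferguson, *A bar operation on the double affine Hecke algebra*, arXiv:2609.23866.

[De] V. Deodhar, *On some geometric aspects of Bruhat orderings I*, Invent. Math. 79 (1985), 499–511.

[Dy] M. Dyer, *Hecke algebras and shellings of Bruhat intervals*, Compositio Math. 89 (1993), 91–115.

[GR] S. Gaussent, G. Rousseau, *Kac–Moody groups, hovels and Littelmann paths*, Ann. Inst. Fourier 58 (2008), 2605–2657.

[Ha] G. Harder, *Minkowskische Reduktionstheorie über Funktionenkörpern*, Invent. Math. 7 (1969), 33–54.

[He1] A. Hébert, *A new axiomatics for masures II*, arXiv preprint, January 2021.

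[He2] A. Hébert, *Masures associated with split Kac–Moody groups over valued fields*, arXiv:2604.15943.

[HP1] A. Hébert, P. Philippe, *Quantum roots for Kac–Moody root systems and finiteness properties of the Kac–Moody affine Bruhat order*, arXiv:2405.12559.

[HP2] A. Hébert, P. Philippe, *On affine Kazhdan–Lusztig R-polynomials for Kac–Moody groups*, Transform. Groups (2026); arXiv:2410.04872.

[Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[LP] C. Lenart, A. Postnikov, *A combinatorial model for crystals of Kac–Moody algebras*, Trans. Amer. Math. Soc. 360 (2008), 4349–4381.

[MP] R. Moody, A. Pianzola, *Lie algebras with triangular decompositions*, Wiley, 1995.

[Mu1] D. Muthiah, *On Iwahori–Hecke algebras for p-adic loop groups: double coset basis and Bruhat order*, arXiv:1502.00525.

[Mu2] D. Muthiah, *Double-affine Kazhdan–Lusztig polynomials via masures*, arXiv:1910.13694.

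[Pa] M. Patnaik, *Local Birkhoff decompositions for loop groups and a finiteness result*, preprint, 2024.

[Ph] P. Philippe, *Masures et théorie de Kazhdan–Lusztig affine pour les groupes de Kac–Moody*, thèse, Université Jean Monnet, 2025.

[Ro1] G. Rousseau, *Masures affines*, Pure Appl. Math. Q. 7 (2011), 859–921.

[Ro2] G. Rousseau, *Groupes de Kac–Moody déployés sur un corps local II. Masures ordonnées*, Bull. Soc. Math. France 144 (2016), 613–692.

[So] C. Soulé, *Chevalley groups over polynomial rings*, in *Homological group theory*, LMS Lecture Note Series 36 (1979), 359–367.
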